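\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\bc}{\mathrm{bc}}
\newcommand{\pf}{\noindent{\em Proof:\quad}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The circular bundled crossing number\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A bundled crossing in a drawing of a graph is a grid of crossings between two families of parallel edge segments. Alam, Fink and Pupyrev conjectured that minimizing the number of bundled crossings is NP-hard for simple drawings with all vertices on a circle. We prove both forms of this conjecture. When the order of the vertices is prescribed, the problem is NP-complete even for chord diagrams. When the order is free, it is NP-complete even for planar graphs.
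\end{abstract}

\section{Introduction}

A {\em circular drawing} of a graph places the vertices on the boundary of a disc and the edges in its interior. It is {\em simple} if any two edges have at most one point in common. In a simple circular drawing, two edges cross exactly when their ends alternate around the circle, so the order of the vertices determines the crossings. It does not determine how they can be grouped. When several parallel edges cross several others, the resulting grid may be counted as a single {\em bundled crossing}.

Fink, Hershberger, Suri and Verbeek \cite{FHSV} studied the least number of bundled crossings in a given drawing. They proved NP-hardness for drawings in the plane, and gave a $10$-approximation for circular drawings, which Arroyo and Felsner \cite{AF} improved to $8$. Alam, Fink and Pupyrev \cite{AFP} allowed the drawing to vary. They showed that over all drawings in the plane, simple or not, the minimum is the orientable genus. For simple circular drawings with a prescribed vertex order, they gave a $16$-approximation. They considered it very likely that the circular problem is NP-hard, and noted that a proof was missing.

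Chaplick et al.\ \cite{C+} then proved NP-hardness for simple drawings in the plane, and showed that the circular problem with free vertex order is fixed-parameter tractable. Their hardness proof makes a drawing simple by subdividing its edges. This does not work for circular drawings, where each new vertex must also lie on the circle. To our knowledge, the complexity of both circular problems has remained open.

In Section \ref{sec_bundles}, we define bundles and record their basic properties. In Section \ref{sec_main}, we state that both problems are NP-complete. Sections \ref{sec_diagram} and \ref{sec_fixed} treat a prescribed order: we turn a planar graph into a chord diagram whose bundled crossing number determines the vertex cover number of the graph. Section \ref{sec_free} treats a free order, by cutting a surface along cycles of the graph. In Section \ref{sec_example}, we compute an optimal bundling for an example.

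\section{Bundles in circular drawings}
\label{sec_bundles}

All crossings are transverse, and no three edges cross at one point. We follow \cite{FHSV,AFP,C+}.

\begin{defn}
A {\em bundled crossing}, or {\em bundle}, is a closed disc in which the drawing is homeomorphic to a square crossed by $a\ge1$ horizontal and $b\ge1$ vertical segments. A {\em bundling} is a family of disjoint bundles that together contain every crossing.
\end{defn}

Let $\bc(G,\pi)$ be the least size of a bundling of a simple circular drawing of $G$ whose vertices appear in the cyclic order $\pi$. Let $\bc^\circ(G)$ be the minimum of $\bc(G,\pi)$ over all $\pi$. If $G$ is a perfect matching, then $D=(G,\pi)$ is a {\em chord diagram}, and we write $\bc(D)$.

The crossings of a bundle form a {\em grid}. That is, they make an $a\times b$ array in which each row is consecutive along an edge, each column is consecutive along an edge, and each of the small quadrilaterals bounds a face. Conversely, a thin neighborhood of a grid is a bundle, and grids without a common crossing have disjoint neighborhoods. A bundling is therefore the same as a partition of the crossings into grids. In particular, any consecutive crossings along one edge form a bundle.

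In a simple drawing, the segments of a bundle belong to distinct edges, since otherwise an edge would cross itself or cross another edge twice. So a bundle that contains two crossings on an edge contains every crossing between them on that edge.

A simple drawing with $m$ edges has fewer than $m^2$ crossings. The drawing and a partition into grids can be checked in polynomial time, so the decision problems below are in NP.

\section{Main results}
\label{sec_main}

\begin{thm}\label{fixedthm}
Given a chord diagram $D$ and an integer $k$, it is NP-complete to decide whether $\bc(D)\le k$. Hence, the same holds for $\bc(G,\pi)$.
\end{thm}

\begin{thm}\label{freethm}
Given a planar graph $G$ and an integer $k$, it is NP-complete to decide whether $\bc^\circ(G)\le k$.
\end{thm}

We use three known facts. Let $\tau(H)$ denote the least size of a vertex cover of a graph $H$.
\begin{itemize}
\item[(A)] Computing $\tau$ is NP-hard for planar graphs of maximum degree three \cite{GJ}.
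\item[(B)] Every planar graph has a subdivision that can be drawn without crossings, with its vertices on a line and its edges as semicircles above or below the line. Such a drawing can be found in polynomial time \cite{KW}.
\item[(C)] Satisfiability is NP-complete for formulas with a planar incidence graph in which every clause has two or three variables, and every variable lies in three clauses, twice positively and once negatively \cite{DJPSY}.
\end{itemize}

\begin{rmk}\rm
\
\begin{enumerate}
\item Neither theorem formally implies the other. In the proof of Theorem \ref{freethm}, the vertex order encodes a satisfying assignment. In the proof of Theorem \ref{fixedthm}, the order is given, and the routing of the chords encodes a vertex cover.
\item The lower bound in the proof of Theorem \ref{freethm} does not use simplicity, so that reduction also applies to non-simple circular drawings.
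\item Both proofs use the freedom to choose the drawing. We do not settle the problem of \cite{FHSV,AF} in which the circular drawing itself is given.
\end{enumerate}
\end{rmk}

\section{The chord diagram of a layout}
\label{sec_diagram}

\begin{defn}
A {\em layout} is a plane graph whose vertices are integer points on two horizontal lines, and whose edges are rungs and arches. A {\em rung} is a vertical segment between the lines, labeled {\em left} or {\em right}. An {\em arch} is a semicircle outside the strip, joining two vertices on the same line, and directed from its {\em tail} to its {\em head}. We require:
\begin{enumerate}
\item[(i)] Two arches meet only in a common tail, and then they point in opposite directions.
\item[(ii)] A rung at the head of a rightward arch is labeled left, and a rung at the head of a leftward arch is labeled right.
\end{enumerate}
\end{defn}

\begin{lemma}\label{layout}
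Let $H_0$ be a planar graph of maximum degree three with no isolated vertices. In polynomial time, we can construct a layout $H$ that is a subdivision of $H_0$, in which every edge of $H_0$ contains an arch.
\end{lemma}
\pf
Start with the drawing in (B), and direct each semicircle to the right. Pull the two half-planes apart, and give each end of a semicircle its own vertex, in an order that creates no crossings.

Suppose that an old vertex has become $i$ upper ends and $j$ lower ends, so $i+j\le3$. Allot $i+j+1$ consecutive columns to it, with the upper ends in the first $i$ and the lower ends in the last $j$. Put a rung in each column. Join consecutive lower vertices in the first $i+1$ columns by arches, and likewise consecutive upper vertices in the last $j+1$ columns. This makes a tree. Keep only its least subtree containing the $i+j$ ends, which is a subdivided star. On each line, the new arches that remain form a path with at most two edges. Direct a single arch to the right, and a pair of arches away from their common vertex. Then (i) holds.

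We can now choose labels that satisfy (ii), unless a rung joins the head $u$ of a leftward arch to the head $w$ of a rightward arch. In that case, widen its column into three columns, with $u$ in the first and $w$ in the last. Replace the rung by a zigzag from $u$ to $w$ consisting of a rung, an arch, a rung, an arch and a rung, with both arches directed to the right. Label the first rung right and the other two left.
\done

We now build a chord diagram $D$ from a layout $H$. Its disc is a rectangle of height $10$, whose top and bottom sides correspond to the two lines. We specify the endpoints of the chords by words, read from left to right on both sides.

\medskip\noindent{\em Short chords.}
Each vertex $u$ gets a chain of {\em short} chords $d_1,\ldots,d_t$, with endpoints in the order
$$ d_1\,d_2\,d_1\,d_3\,d_2\,\cdots\,d_t\,d_{t-1}\,d_t $$
(or $d_1d_1$ if $t=1$). Only consecutive chords of the chain cross, and each one covers a gap that no other covers. One chord of the chain is called $c_u$. If $u$ is an end of a leftward arch, then $c_u$ is preceded by two or three chords, and otherwise by none. If $u$ is an end of a rightward arch, then $c_u$ is followed by two or three chords, and otherwise by none. The choice between two and three is made in Section \ref{sec_fixed}.

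\medskip\noindent{\em Long chords.}
Each arch $e$ gets two chords $a_e$ and $b_e$. At each end of $e$, we replace one letter of the word as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Direction of $e$ & Letter replaced & At the tail & At the head\\
\hline
right & the last, $d_t$ & $a_e\,d_t\,b_e$ & $b_e\,d_t\,a_e$\\
\hline
left & the first, $d_1$ & $b_e\,d_1\,a_e$ & $a_e\,d_1\,b_e$\\
\hline
\end{tabular}
\end{center}
Thus, $b_e$ is nested inside $a_e$. The chord $a_e$ crosses one short chord at the tail, and $b_e$ crosses one at the head. Every other chord crosses both or neither, and in the first case we say that it crosses $e$. By (i), chords of different arches do not cross.

Each rung $uw$ gets two chords $x_u$ and $x_w$, which run from top to bottom. In the word of $u$, we put $x_u$ in the gap covered only by $c_u$. We put $x_w$ at the beginning of this word if the rung is labeled left, and at the end otherwise. We do the same at $w$, with $u$ and $w$ exchanged. Then $x_u$ and $x_w$ cross.

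The word of $u$ is written within distance $1/4$ of the position of $u$. Each arch $e$ also gets a vertical chord $s_e$ from top to bottom. It is placed at distance between $1/4$ and $1/2$ from the tail of $e$, in the direction of the head, and different arches use different positions.

The chords $a_e,b_e,s_e,x_u$ are {\em long}, and the chords $s_e,x_u$ are {\em upright}. Let $F$ be the graph whose vertices are the short and long chords, and whose edges are the following crossing pairs:
\begin{itemize}
\item all crossing pairs that include a short chord;
\item $x_ux_w$, for each rung $uw$;
\item $a_es_e$ and $s_eb_e$, for each arch $e$.
\end{itemize}
Then $F$ is a subdivision of $H$, in which $c_u$ represents $u$. A rung becomes the path $c_u,x_u,x_w,c_w$. An arch becomes a path that passes through short chords, then $a_e,s_e,b_e$, and then short chords again. In particular, $F$ has no cycles of length three or four.

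\medskip\noindent{\em Walls.}
Let $M=|V(F)|$. We add $M$ horizontal chords, called {\em walls}, from the left side of the rectangle to the right side. Around each endpoint of a wall we put a tiny chord, called a {\em guard}, which crosses only that wall. This completes $D$.

\begin{lemma}\label{props}
The diagram $D$ has the following properties.
\begin{enumerate}
\item A short chord crosses at most one long chord. If two short chords cross, then at most one of them crosses a long chord.
\item Two upright chords cross only if they come from the same rung.
\item If $e\ne f$ are arches on the same line and $s_e$ crosses $f$, then $s_f$ does not cross $e$.
\end{enumerate}
\end{lemma}
\pf
The short chords that cross long chords are the $c_u$ and the outermost chords of the chains. These are at least two apart in their chains, which gives part 1. Part 2 is clear from the positions of the endpoints.

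If $s_e$ crosses $f$, then the spans of $e$ and $f$ overlap, so they are nested. By (i), nested arches have no common end. Since $s_e$ lies within $1/2$ of the tail of $e$, the outer arch must be $f$. The same argument shows that if $s_f$ crosses $e$, then the outer arch is $e$.
\done

\section{Proof of Theorem \ref{fixedthm}}
\label{sec_fixed}

We will show that
\begin{equation}\label{formula}
\bc(D)=M+\tau(F).
\end{equation}
The two inequalities are Lemmas \ref{upper} and \ref{lower}.

\begin{lemma}\label{upper}
$\bc(D)\le M+\tau(F)$.
\end{lemma}
\pf
Let $C$ be a vertex cover of $F$. For each rung, choose an end $u$ with $x_u\in C$. We first describe a drawing. Depth is measured from the nearer horizontal side of the rectangle.

Draw the short chords and guards as small semicircles, and the walls and the chords $s_e$ as straight segments, with the walls near mid-height. Draw $a_e$ and $b_e$ side by side: vertically to a depth between $3$ and $4$, then horizontally, and then vertically back. Outer arches run deeper than inner ones.

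For a rung $uw$, align the gaps of $c_u$ and $c_w$ vertically, and let $x_u$ and $x_w$ run side by side between them. Near $u$, the chord $x_u$ continues straight to its endpoint, while $x_w$ turns at depth $2$ and runs horizontally and then vertically to its own. The same happens near $w$. Since both ends of the rung turn to the same side, one of the two turns creates a crossing of $x_u$ with $x_w$. We arrange for this to happen at the chosen end.

This drawing is simple. The only case to check is a turning chord near $u$, which could meet the vertical parts of an arch $e$ ending at $u$. If $u$ is the head of $e$, then by (ii) the chord turns away from these parts. If $u$ is the tail, then the rung lies outside the span of $e$, so the chord misses the horizontal part of $e$ and crosses $e$ at most once.

We now partition the crossings into grids. The crossings on each wall form one bundle. The remaining bundles are charged to distinct members of $C$.
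\begin{enumerate}
\item A crossing between two short chords is assigned to one of them that lies in $C$. Each short chord in $C$ also takes its crossing with a long chord, if it has one. A short chord has at most three crossings, and if it has three, then the middle one is with a long chord. So the crossings that it takes are consecutive.

\item Let $uw$ be a rung with chosen end $u$. Then $x_u$ takes its crossing with $x_w$, and also its crossing with $c_u$ if that is still unassigned. These two are consecutive along $x_u$. If the crossing of $x_w$ with $c_w$ is unassigned, then $x_w\in C$ takes it.

\item Let $e$ be an arch with $s_e\in C$. The crossings of $a_e$ and $b_e$ with upright chords form a grid with two rows, which we charge to $s_e$. If the crossing of $a_e$ with its short chord is unassigned, then $a_e\in C$ takes it, and likewise for $b_e$.

\item Let $e$ be an arch with $s_e\notin C$. Then $a_e,b_e\in C$, and each takes all of its unassigned crossings. These are consecutive, because the only crossing that can already have been assigned is the one with a short chord, which comes first or last.
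\end{enumerate}
Every crossing has been assigned once, and there are at most $M+|C|$ bundles.
\done

\begin{lemma}\label{lower}
$\bc(D)\ge M+\tau(F)$.
\end{lemma}
\pf
Fix a bundling of any simple drawing of $D$. A guard has only one crossing, so a bundle that contains this crossing has all of its crossings on the corresponding wall. Such bundles are distinct for different walls, and they contain no crossing that is an edge of $F$.

If the two guard crossings of every wall lie in different bundles, then there are at least $2M\ge M+\tau(F)$ bundles. So assume that some wall $z$ has both guard crossings in one bundle. This bundle then contains every crossing on $z$.

We claim that any two edges of $F$ in a common bundle share a chord. Suppose instead that a bundle contains edges $pq$ and $p'q'$ of $F$ on four distinct chords, with $p,p'$ horizontal in the bundle and $q,q'$ vertical. Then $p$ crosses $q'$, and $p'$ crosses $q$.

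Suppose first that one of the four chords is short, say $p$. Then $pq'$ is an edge of $F$. Since $F$ has no $4$-cycle, $p'q$ is not an edge of $F$, so $p'$ and $q$ are both long. By Lemma \ref{props}(1), $q'$ is short. But now the short chords $p$ and $q'$ cross, and each crosses a long chord, which contradicts the same lemma.

So all four chords are long. Each of the two edges contains an upright chord. If one edge were a rung pair $x_ux_w$, then an upright chord of the other edge would cross $x_u$ or $x_w$, contrary to Lemma \ref{props}(2). Hence, one edge contains $s_e$ and the other contains $s_f$, for arches $e\ne f$. These two chords do not cross, so we may take $q=s_e$ and $q'=s_f$. Then $p\in\{a_e,b_e\}$ and $p'\in\{a_f,b_f\}$, so $s_e$ crosses $f$ and $s_f$ crosses $e$. By Lemma \ref{props}(3), $e$ and $f$ lie on different lines. The wall $z$ therefore separates $p$ from $p'$, and it crosses $s_e$ between its crossings with $p$ and $p'$. So our bundle contains a crossing on $z$. This is impossible, since all such crossings lie in a bundle with no edge of $F$. The claim follows.

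As $F$ has no triangles, the edges of $F$ in any one bundle all contain a common chord. Choosing one such chord for each bundle gives a vertex cover of $F$. Thus, at least $\tau(F)$ bundles contain edges of $F$, and at least $M$ others contain guard crossings.
\done

\noindent{\em Proof (Theorem \ref{fixedthm}):\quad}
Let $H_0$ be a planar graph of maximum degree three, with its isolated vertices deleted, and let $H$ be the layout from Lemma \ref{layout}. Each edge of $H_0$ becomes a path in $F$ and contains an arch. By using three short chords instead of two at one end of that arch when necessary, we make every such path have odd length.

Subdividing an edge twice increases $\tau$ by exactly one, as observed by Poljak \cite{Poljak}. So (\ref{formula}) gives
$$ \bc(D)=M+\tau(H_0)+\tfrac12\big(M-|V(H_0)|\big). $$
The diagram $D$ is constructed in polynomial time, and the theorem follows from (A).
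\done

\section{Proof of Theorem \ref{freethm}}
\label{sec_free}

Let $\Phi$ be a formula as in (C), with a plane drawing of its incidence graph. Draw curves joining consecutive variables of each clause, running beside the edges of the incidence graph. If necessary, also join variables from different components across a common face. From these disjoint curves, keep a spanning tree $T$ on the variables. We turn this picture into a plane graph $G$.

A {\em switch} consists of a hexagon $t_0\,t_1\,u\,m\,w\,t_2$ and a path $u\,z\,w$, drawn so that the hexagon and the cycle $u\,m\,w\,z$ bound faces. It is a subdivision of $K_{2,3}$ with branch vertices $u$ and $w$. Each switch is attached to the rest of $G$ by three {\em legs}, which are paths of length three. For $i=0,1,2$, leg $i$ starts at $t_i$.

\begin{itemize}
\item Each variable becomes a path $p_0p_1p_2p_3p_4$. Its positive occurrences are assigned the {\em segments} $p_0p_1p_2$ and $p_2p_3p_4$, on one side of the path. Its negative occurrence is assigned the whole path, on the other side.

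\item Each occurrence gets a switch, whose legs $0$ and $2$ end at the two ends of its segment. These legs, the segment and the edge $t_0t_2$ bound a face, called the {\em face of the occurrence}.

\item For a clause with two variables, the two occurrence switches share their leg $1$. A clause with three variables gets a further switch, whose three legs are the legs $1$ of its occurrence switches.

\item Each edge of $T$ leaves a variable between two of its occurrences, so it can be attached at $p_0$, $p_2$ or $p_4$. We replace it by two paths of length two with the same ends, bounding a face. We call this $4$-cycle a {\em blocker}.
\end{itemize}
The variable paths and the blockers form a connected graph, the {\em backbone}. Let $N$ be the number of switches. The graph $G$ is constructed in polynomial time, so Theorem \ref{freethm} follows from (C) and the next two lemmas.

\begin{lemma}\label{sound}
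If $\bc^\circ(G)\le N$, then $\Phi$ is satisfiable.
\end{lemma}
\pf
Take a circular drawing with at most $N$ bundles. Add an apex vertex outside the disc, joined to every vertex of $G$. As in \cite{AFP,C+}, a handle at each bundle carries its vertical segments over its horizontal ones. After adding more handles if necessary, we have an embedding of $G$ with its apex in a closed orientable surface $S$ of genus $N$. We show that the switches use up all of this genus, by an argument in the spirit of the additivity theorem of Battle, Harary, Kodama and Youngs \cite{BHKY}.

For each switch $X$, we find a cycle $C_X$ in $X$, and a cycle $\gamma_X$ using only vertices of $X$ and the apex, whose intersection number is odd. A regular neighborhood $U$ of $X$ is either a punctured torus or a pair of pants. In the first case, two cycles of $X$ will do. In the second case, each boundary component of $U$ follows two of the three $u$--$w$ paths in $X$. So the apex edges at $m$, $z$ and $t_0$ cannot all leave $U$ through the same component. Choose two that leave through different components, and complete them to a cycle $\gamma_X$ by a path in $X$. Then $\gamma_X$ crosses one of these components exactly once. Let $C_X$ be the cycle of $X$ that this component follows.

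The cycle $\gamma_X$ is disjoint from every other switch. Hence, the $N$ disjoint cycles $C_X$ are independent in $H_1(S;\mathbb{Z}_2)$, and cutting $S$ along all of them gives a planar surface. The cut graph $G'$ is therefore planar. In $G'$, each $C_X$ has two copies, and every other edge at $C_X$ is attached to the copy on its own side. Each switch falls into at most two connected pieces.

Call a vertex of $G$ {\em ordinary} if it lies in no switch. Ordinary vertices are still adjacent to the apex. So $G'$ minus the apex has no two vertices joined by three internally disjoint paths, each with an ordinary interior vertex: with the apex, such a {\em forbidden theta} would give a subdivision of $K_{3,3}$.

Consider the connected subgraph formed by the switches of one clause and their legs, without the backbone vertices. It has $r$ switches, and $r+2$ of its legs end on the backbone, where $r$ is $2$ or $4$. After cutting, it has at most $r+1$ components. So two of these legs lie in the same component. This gives a path $P$ in $G'$ between two distinct backbone vertices, which is otherwise disjoint from the backbone and has an ordinary interior vertex.

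If the ends of $P$ belonged to different variables, then a backbone path between them would pass through a blocker. The two sides of that blocker, together with the route through $P$, would form a forbidden theta. So $P$ joins the two ends of the segment of one occurrence in the clause. We select this occurrence.

Suppose that some variable has both its negative occurrence and a positive occurrence selected, with paths $P'$ and $P$. By symmetry, assume that $P$ joins $p_0$ to $p_2$. Then $P$, the path $p_0p_1p_2$, and $P'$ followed by $p_4p_3p_2$ form a forbidden theta. Thus, the selected literals are consistent, and making them true satisfies $\Phi$.
\done

\begin{lemma}\label{complete}
If $\Phi$ is satisfiable, then $\bc^\circ(G)\le N$.
\end{lemma}
\pf
Fix a satisfying assignment, and select one true occurrence in each clause. The selected segments are edge-disjoint. At each switch we {\em open} one leg:
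\begin{itemize}
\item at a selected occurrence, leg $1$;
\item at any other occurrence, leg $2$;
\item at a clause switch, leg $1$ or $2$, chosen to lead to an unselected occurrence.
\end{itemize}
To open leg $i$, which begins $t_i,y,y'$, we delete the edge $t_iy$ and the vertex $z$ of the switch. No leg is opened at both ends. Let $G_0$ be the plane graph that remains.

The graph $G_0$ is connected. If its hexagons are contracted, it consists of the backbone, one path across each selected segment, and pendant trees. So its cycle rank is the total number of hexagons, blockers and selected occurrences. Each of these accounts for a face, and by Euler's formula there is exactly one other face $O$. Every edge borders $O$, except for the edge $t_0t_2$ at each selected occurrence. In particular, every vertex lies on $O$.

We choose one corner of $O$ at each vertex, and order the vertices by walking around $O$. Consider a switch with open leg $i$, and let $\{i,j\}=\{1,2\}$. The walk passes through
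$$ t_0,\ t_i,\ \text{the vertices } u,m,w \text{ in their order along the hexagon},\ t_j $$
consecutively, in one direction or the other. We choose these six corners. The vertex $y$ is a leaf of $G_0$, so it has only one corner, which is both preceded and followed by a corner at $y'$. The vertex $t_i$ also has only one corner in $O$.

Whichever corners are chosen elsewhere, there is a simple closed curve that follows the boundary of $O$ and touches $G_0$ at just the chosen corners. It has $G_0$ on one side and all the deleted edges $t_iy$ on the other. Hence, in the resulting cyclic order, no two edges of $G_0$ alternate, and no two deleted edges $t_iy$ alternate.

Now insert each $z$ next to the corresponding $y$, on the side for which the three edges $t_iy$, $uz$ and $wz$ do not cross. Call these three edges the {\em band} of the switch. Choose the corner of $y'$ that is adjacent to $y$ on the other side. The ends of the band lie in two intervals of the cyclic order,
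$$ I=\{t_i,u,m,w\},\qquad J=\{y,z\}. $$
No other band has an end in $I\cup J$, so edges of different bands do not alternate.

Draw every edge of $G$ as a straight chord. This drawing is simple, and each crossing is between an edge of $G_0$ and an edge of a band. An edge of $G_0$ with an end in $I\cup J$ joins consecutive vertices on the circle, so it crosses nothing. Any other edge of $G_0$ crosses all three edges of the band or none of them. The edges that cross the band do not cross each other, and no other band runs between its edges. So the crossings on each band form one grid, and these $N$ grids are a bundling.
\done

This completes the proof of Theorem \ref{freethm}.

\section{Example}
\label{sec_example}

Let $H$ be a $4$-cycle, with a top arch $e$ from $1$ to $2$, a bottom arch $f$ from $3$ to $4$, and rungs $13$ and $24$. Both arches point to the right, and both rungs are labeled left. Give vertex $i$ the chain $c_i,p_i,q_i$. The top and bottom words of $D$ are
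\begin{gather*}
x_3\,c_1\,x_1\,p_1\,c_1\,q_1\,p_1\,a_e\,q_1\,b_e\quad s_e\,s_f\quad x_4\,c_2\,x_2\,p_2\,c_2\,q_2\,p_2\,b_e\,q_2\,a_e,\\
x_1\,c_3\,x_3\,p_3\,c_3\,q_3\,p_3\,a_f\,q_3\,b_f\quad s_e\,s_f\quad x_2\,c_4\,x_4\,p_4\,c_4\,q_4\,p_4\,b_f\,q_4\,a_f.
\end{gather*}
The graph $F$ is the cycle
$$ x_1,c_1,p_1,q_1,a_e,s_e,b_e,q_2,p_2,c_2,x_2,x_4,c_4,p_4,q_4,b_f,s_f,a_f,q_3,p_3,c_3,x_3, $$
so $M=22$ and $\tau(F)=11$. Away from the walls there are $34$ crossings. Of these, $22$ are edges of $F$, and the others are between $\{a_e,b_e\}$ and $\{s_f,x_2,x_4\}$, and between $\{a_f,b_f\}$ and $\{s_e,x_2,x_4\}$.

Let $C$ consist of every second chord of the cycle, starting with $x_1$. Both rungs then have their crossing near the top, and Lemma \ref{upper} gives the following bundles:
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
Charged to & Bundle & Charged to & Bundle\\
\hline
$x_1$ & $x_1\times\{c_1,x_3\}$ & $c_4$ & $c_4\times\{x_4,p_4\}$\\
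\hline
$p_1$ & $p_1\times\{c_1,q_1\}$ & $q_4$ & $q_4\times\{p_4,b_f\}$\\
\hline
$a_e$ & $a_e\times\{q_1,s_e,s_f,x_2,x_4\}$ & $s_f$ & $\{a_f,b_f\}\times\{s_e,s_f,x_2,x_4\}$\\
\hline
$b_e$ & $b_e\times\{s_e,s_f,x_2,x_4,q_2\}$ & $q_3$ & $q_3\times\{p_3,a_f\}$\\
\hline
$p_2$ & $p_2\times\{c_2,q_2\}$ & $c_3$ & $c_3\times\{x_3,p_3\}$\\
\hline
$x_2$ & $x_2\times\{c_2,x_4\}$ & & \\
\hline
\end{tabular}
\end{center}
Together with the walls, this makes $33$ bundles, which is optimal by (\ref{formula}).

The example also shows why the walls are needed. The four chords $a_e,b_e,a_f,b_f$ all cross the same four upright chords. Without the walls, a single $4\times4$ bundle could cover all of these crossings, and so do the work of both $s_e$ and $s_f$.

\begin{thebibliography}{99}

\bibitem{AFP} M.~J. Alam, M. Fink and S. Pupyrev, The bundled crossing number, in {\em Graph Drawing and Network Visualization (GD 2016)}, Springer, 2016. arXiv:1608.08161.

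\bibitem{AF} A. Arroyo and S. Felsner, Approximating the bundled crossing number, {\em J. Graph Algorithms Appl.} 27 (2023).

\bibitem{BHKY} J. Battle, F. Harary, Y. Kodama and J.~W.~T. Youngs, Additivity of the genus of a graph, {\em Bull. Amer. Math. Soc.} 68 (1962), 565--568.

\bibitem{C+} S. Chaplick, T.~C. van Dijk, M. Kryven, J. Park, A. Ravsky and A. Wolff, Bundled crossings revisited, {\em J. Graph Algorithms Appl.} 24 (2020). arXiv:1812.04263.

\bibitem{DJPSY} E. Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M. Yannakakis, The complexity of multiterminal cuts, {\em SIAM J. Comput.} 23 (1994), 864--894.

\bibitem{FHSV} M. Fink, J. Hershberger, S. Suri and K. Verbeek, Bundled crossings in embedded graphs, in {\em LATIN 2016: Theoretical Informatics}, Springer, 2016.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, The rectilinear Steiner tree problem is NP-complete, {\em SIAM J. Appl. Math.} 32 (1977), 826--834.

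\bibitem{KW} M. Kaufmann and R. Wiese, Embedding vertices at points: few bends suffice for planar graphs, {\em J. Graph Algorithms Appl.} 6 (2002), 115--129.

\bibitem{Poljak} S. Poljak, A note on stable sets and colorings of graphs, {\em Comment. Math. Univ. Carolin.} 15 (1974), 307--309.

\end{thebibliography}

\end{document}
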